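\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Random oscillator networks are universal for passive processing of quantum time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum time series can be processed online by letting its elements interact one at a time with a fixed random network of oscillators and training only the couplings between the two. The evidence for this approach has been numerical and limited to a few tasks, and fully trainable circuits have since been found to outperform it. Here we prove that, with high probability, a single random network of $N$ oscillators can be trained to approximate every reciprocal filter that a lossless interferometer with feedback can implement. In the natural quadratures of the coupled oscillators the error is $\Oh(N^{-1/4})$, however long the time series is. The couplings are found by a contracting iteration, and no rotating wave approximation is made. Reciprocity is necessary even when the whole Hamiltonian is trained, and the restriction disappears when the number of input modes is doubled. As applications we obtain quantum memories for any delay and number of modes, equalization of passive channels without copies of the input, and entanglement generation at any delay. Finally, we give a lower bound on the network size and show that disorder is essential: a network of equal springs cannot realize long delays at any size.
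\end{abstract}

\section*{Introduction}

In reservoir computing (RC) a time series drives a fixed and often random dynamical system, and only the interface to that system is trained. When the output is classical the approach has a solid theory. Approximation rates are known for random classical reservoirs \cite{gonon}, and several families of quantum reservoirs are universal for fading memory maps between classical time series \cite{chen,gaussian,wiener,ehlers}. Limits of linear reservoirs have been identified \cite{bottleneck}, and hybrid schemes extract classical features from quantum inputs \cite{hybrid}.

Much less is known when the output is also quantum. Nokkala \cite{source} proposed to let each input system interact once with a random oscillator network and to use the same system afterwards as the output. His simulations showed that training only the interaction Hamiltonian and the interaction time gives good performance in three tasks: short term quantum memory (STQM), quantum channel equalization and entanglement generation. He left the explanation open. Standard RC theory does not apply, because the trained couplings change the dynamics of the reservoir itself. De Prins, Van der Sande and Bienstman \cite{deprins} then obtained better numerical results with a recurrent optical circuit in which all interactions are trained. By allowing a delay they also equalized channels without the redundant copies of the input used in Ref.~\cite{source}. They report that this strategy had been tried without success with the random network, and attribute the failure to its limited number of trainable interactions. To our knowledge it has remained unknown which transformations a fixed random network can realize.

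Here we answer this question for lossless passive transformations in the limit of large networks. We show that a random network with trained input couplings approximates exactly the same such transformations as oscillator networks in which every parameter is trained. With twice as many input modes it approximates all those of the passive circuits of Ref.~\cite{deprins}. The result comes with an explicit rate and a training procedure that provably converges. We apply it to the three benchmark tasks and then prove three limits of the model. All results are analytical, and the proofs of the theorems are in Methods.

\section*{Results}

\subsection*{The model}

We use the model of Ref.~\cite{source} with $\hbar=1$. The reservoir consists of $N$ unit mass oscillators of frequency $\omega_0$. Oscillators $i<j$ are joined by a spring of strength $\gamma\xi_{ij}$. The $\xi_{ij}$ are independent copies of a bounded nonnegative random variable $\xi$ with mean $1$ and variance $\sigma^2>0$. The scale $0<\gamma\le2\omega_0^2$ may depend on $N$. The simulations of Ref.~\cite{source} correspond to $\omega_0=0.25$, $\gamma=0.1$ and $\xi$ uniform in $[0,2]$.

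Each input system consists of $M$ further oscillators of the same kind. It is attached to the reservoir for a time $\Delta t$ by springs whose strengths form an $N\times M$ matrix $\m g$. If $\m L$ is the Laplace matrix of the reservoir, the Hamiltonian during the interaction is
\begin{equation}
H=\frac{\m p^\top\m p}{2}+\frac{\m q^\top(\omega_0^2+\mathcal L)\m q}{2},\qquad
\mathcal L=\begin{pmatrix}\m L+\diag(\m g\one_M)&-\m g\\-\m g^\top&\diag(\m g^\top\one_N)\end{pmatrix},
\label{eq:H}
\end{equation}
where $\one$ denotes a vector of ones. Only $\m g$ and $\Delta t$ are trained, and they are the same at every timestep.

An oscillator held by $N$ springs of strength $\gamma$ has the frequency
\begin{equation}
\nu=\sqrt{\omega_0^2+N\gamma}.
\end{equation}
We describe every oscillator by the dressed quadratures $(\sqrt\nu\,q,\ p/\sqrt\nu)$. One interaction acts on them by a symplectic matrix $\m S=\left(\begin{smallmatrix}\m A&\m B\\\m C&\m D\end{smallmatrix}\right)$, where $\m A$ is the reservoir block. The $m$-th output depends on the inputs $\m x^I$ and the initial reservoir operators $\m x_0^R$ through
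\begin{equation}
\m x^O_m=\m C\m A^{m-1}\m x_0^R+\sum_{k=0}^{m-1}\m G_k\m x^I_{m-k},\qquad \m G_0=\m D,\quad \m G_k=\m C\m A^{k-1}\m B.
\label{eq:response}
\end{equation}

\subsection*{Universality of random networks}

Consider an interferometer, described by a unitary matrix $\m U$, acting on $n$ memory modes and $M$ input modes. The memory modes are fed back at each timestep, and we assume that the memory block of $\m U$ has spectral radius below $1$. Let $\m E$ be the embedding of the input coordinates and let $\m Q=\m I-\m E\m E^\top$. Apart from a transient, the annihilation operators transform as
\begin{equation}
\m a^O_m=\sum_{k\ge0}\Phi_k\m a^I_{m-k},\qquad \Phi_k=\m E^\top\m U(\m Q\m U)^k\m E .
\label{eq:filter}
\end{equation}
We call $\Phi(z)=\sum_k\Phi_kz^k$ a \emph{lossless filter of order $n$}. It is \emph{reciprocal} if $\Phi_k^\top=\Phi_k$ for all $k$, which is automatic when $M=1$.

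When comparing $\Phi_k$ with $\m G_k$ or taking its Frobenius norm $\norm{\cdot}_F$, we identify it with the real matrix $\left(\begin{smallmatrix}\mathrm{Re}\,\Phi_k&-\mathrm{Im}\,\Phi_k\\\mathrm{Im}\,\Phi_k&\mathrm{Re}\,\Phi_k\end{smallmatrix}\right)$ acting on quadratures. We define the error $\varepsilon$, the tails $t_m$ and the memory length $\Lambda<\infty$ by
\begin{equation}
\varepsilon^2=\sum_{k\ge0}\norm{\m G_k-\Phi_k}_F^2,\qquad t_m^2=\sum_{k\ge m}\norm{\Phi_k}_F^2,\qquad \Lambda=\sum_{m\ge0}t_m .
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $K$, depending only on the distribution of $\xi$, such that for any $\alpha>0$ and all sufficiently large $N$ the reservoir has the following property with probability at least $1-N^{-\alpha}$.

Let $\Phi$ be any reciprocal lossless filter of order $n$ on $M$ modes such that $d=n+M$ satisfies $Kd^{18}\le N$. Then there are couplings $\m g$ with entries in $[\gamma/2,3\gamma/2]$, and a multiple $\Delta t$ of $2\pi/\omega_0$ with $\Delta t\le Kd^{3/2}\nu/(\gamma N^{1/4})$, for which
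\begin{equation}
\varepsilon\le\delta:=K\Lambda\,d^{9/2}N^{-1/4}\qquad\text{and}\qquad\norm{\m C\m A^{m-1}}_F\le t_m+\delta\quad\text{for all }m\ge1 .
\label{eq:main}
\end{equation}
Moreover, $\m C\m A^k$ and $\m A^k\m B$ decay exponentially with $k$, and $\m A^k$ is bounded.
\end{theorem}

The same network serves all targets, and the guarantee does not deteriorate with time. Suppose that the inputs have zero mean and are uncorrelated between timesteps and with the reservoir. Suppose also that their symmetrized second moment matrices, and that of the reservoir, have norm at most $v$. Then Eq.~\eqref{eq:response} gives, for Gaussian and non-Gaussian states alike and for every $m$,
\begin{equation}
\Big\langle\Big|\m x^O_m-\sum_{k=0}^{m-1}\Phi_k\m x^I_{m-k}\Big|^2\Big\rangle\le v\left[\delta^2+(t_m+\delta)^2\right].
\label{eq:mse}
\end{equation}
Up to $\delta$, the initial state is therefore forgotten as quickly as the target forgets its inputs. In the long run it is forgotten completely. The trained network has normal modes that are exactly decoupled from the inputs, so the spectral radius of $\m A$ equals $1$. The last sentence of the theorem supplies what a smaller radius is used for in Ref.~\cite{source}: outputs with the echo state and fading memory properties, and a reservoir energy that stays bounded.

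Dressed quadratures differ from the bare ones, defined with $\omega_0$, by a fixed squeezing. A filter with real coefficients, such as a delay, is the same in both, and its error in bare quadratures is at most $\varepsilon\nu/\omega_0$. This tends to zero whenever $\gamma=o(N^{-1/2})$. For the usual normalization of all-to-all couplings, $\gamma\propto1/N$, the rate is unchanged. For $\gamma=o(1/N)$ the two sets of quadratures coincide in the limit, so complex filters are covered in bare quadratures as well.

The mechanism is as follows. Disorder spreads the normal modes of the reservoir into a dense band. The couplings select a few narrow windows of this band, chosen to reproduce a Hamiltonian that generates the target. For a delay this is a frequency comb, an idea familiar from atomic quantum memories \cite{afc,zens}. Two difficulties are specific to the present model. First, the input springs shift the very modes they are meant to select, so the couplings must be found self-consistently. We do this with a fixed point iteration that at least halves its error at each step and needs no training data. Second, counter-rotating terms could accumulate over many timesteps and heat the network without bound. We prevent this by ensuring that modes which acquire nearly the same phase in one timestep have nearly the same frequency.

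\subsection*{Examples of temporal quantum tasks}

\subsubsection*{Short term quantum memory task}

A delay by $\tau$ steps is the reciprocal filter $\Phi(z)=z^\tau\m I$. It has $n=M\tau$, $\Lambda=\sqrt{2M}(\tau+1)$ and $t_m=0$ for $m>\tau$. Hence
\begin{equation}
\varepsilon\le\sqrt2\,K M^5(\tau+1)^{11/2}N^{-1/4},
\end{equation}
and a preparation phase of $\tau$ steps suffices. The task can thus be solved for every $M$ and $\tau$ by a random network whose size is polynomial in $M$, $\tau$ and $1/\varepsilon$. For Gaussian states with fixed $v$, Eq.~\eqref{eq:mse} implies that the output covariance matrices converge to the target ones. The fidelity then tends to $1$, uniformly in $m>\tau$.

\subsubsection*{Quantum channel equalization}

Let the channel be a single mode lossless filter $\Psi$, as in Ref.~\cite{deprins}. Such filters are the finite Blaschke products
\begin{equation}
\Psi(z)=e^{i\varphi}\prod_{j=1}^{C}\beta_{a_j}(z),\qquad\beta_a(z)=\frac{z-a}{1-\bar az},\qquad|a_j|\le\varrho<1,
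\end{equation}
where each factor is a two-mode interferometer with one mode fed back. The inverse of $\Psi$ is not causal. For an integer $\ell\ge1$ we take instead the target
\begin{equation}
\Phi(z)=e^{-i\varphi}\prod_{j=1}^{C}\frac{\beta_{a_j^\ell}(z^\ell)}{\beta_{a_j}(z)} .
\end{equation}
Each numerator is a Blaschke product of degree $\ell$ that vanishes at $a_j$, so $\Phi$ is a lossless filter of order $C(\ell-1)$. On the unit circle $|\beta_a(z)|=1$ and $|\beta_a(z)-z|\le2|a|/(1-|a|)$. By Parseval's identity, the channel followed by the trained reservoir differs from a pure delay of $C\ell$ steps by an error of at most
\begin{equation}
\delta+\frac{2\sqrt2\,C\varrho^\ell}{1-\varrho^\ell}.
\end{equation}
Choosing first $\ell$ and then $N$ makes this arbitrarily small, with a latency logarithmic in the inverse error. Each input is sent once and may be unknown. The delayed equalization of Ref.~\cite{deprins} is therefore possible with a sufficiently large random network.

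\subsubsection*{Entangler}

We consider a variant of this task with $M=2$, and take $\gamma=\gamma_0/N$ so that $\nu$ is fixed. Every input oscillator arrives in its bare vacuum state. In dressed quadratures this is a squeezed vacuum with squeezing parameter $\frac12\ln(\nu/\omega_0)$. The filter
\begin{equation}
\Phi(z)=\begin{pmatrix}1&0\\0&z^\tau\end{pmatrix}\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}\begin{pmatrix}1&0\\0&z^\tau\end{pmatrix}
\end{equation}
is reciprocal and of order $2\tau$. Its beam splitter turns two such states into a twin beam state with the same squeezing parameter. This state is shared by the first oscillator of system $m$ and the second oscillator of system $m+\tau$. As $N\to\infty$, their steady state logarithmic negativity tends to $\frac12\ln(1+\gamma_0/\omega_0^2)$. This value is independent of $\tau$ and unbounded in $\gamma_0$.

\subsection*{Limits of the model}

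\begin{theorem}\label{thm:limits}
The following bounds hold for all couplings and all $\Delta t$. In (a) and (b) the frequencies and springs inside the reservoir and the input system may also be arbitrary.
\begin{itemize}
\item[(a)] For any lossless filter, $\varepsilon^2\ge\frac14\sum_k\norm{\Phi_k-\Phi_k^\top}_F^2$.
\item[(b)] In the STQM task with $\tau\ge1$, $\varepsilon^2\ge2(M-N/\tau)$.
\item[(c)] If all $\xi_{ij}=1$, then in the STQM task with $M=1$ and $\tau\ge51$ one has $\varepsilon>1/22$ for every $N$.
\end{itemize}
\end{theorem}

Part (a) and Theorem~\ref{thm:main} together give a complete characterization. A lossless filter can be approximated arbitrarily well by oscillator networks if and only if it is reciprocal, and in that case a random network suffices. A nonreciprocal filter $\Phi$ becomes accessible with $2M$ input modes. Indeed,
\begin{equation}
\begin{pmatrix}0&\Phi(z)^\top\\\Phi(z)&0\end{pmatrix}
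\end{equation}
is a reciprocal lossless filter of order $2n$, and it applies $\Phi$ from the first $M$ modes to the last $M$.

Part (b) is an analog of Jaeger's bound on linear memory \cite{jaeger}. It shows that $N\ge M\tau$ is necessary for vanishing error, in agreement with the loss of performance of small reservoirs seen in Refs.~\cite{source,deprins}. Part (c) shows that the assumption $\sigma>0$ in Theorem~\ref{thm:main} cannot be dropped.

\section*{Discussion}

We have shown that a fixed random oscillator network can be programmed through its input couplings and interaction time to perform any reciprocal lossless filtering of a quantum time series. This replaces numerical evidence for individual tasks by a guarantee for a whole class. Within this class, the advantage of fully trainable circuits concerns resources such as size and time, since both architectures reach the same transformations. The proof uses only two spectral properties of the network, stated in Lemma~\ref{lem:network}, so it applies to any network that has them.

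The result has clear limitations. The sufficient size is a polynomial of high degree, far above the lower bound $M\tau$, so the theorem does not account for the good performance of the very small networks simulated in Ref.~\cite{source}. If $\gamma$ is kept fixed as $N$ grows, we obtain convergence in dressed quadratures only. Stability for infinitely many timesteps is proved for the exact trained couplings, and we have not analyzed errors in them. Finally, filters that contain squeezers are not covered, and these include general channels made of spring coupled oscillators. Closing the gap in size and characterizing the reachable active filters are natural next steps.

\section*{Methods}

\subsection*{Conventions}

We write $\norm\cdot$ for the Euclidean and operator norms and $\norm\cdot_\infty$ for the largest modulus of an entry of a vector. The distance between angles on the circle is $\dist$. Constants implied by $\Oh$ and $\lesssim$ depend only on the distribution of $\xi$. A large constant $K_0$ is fixed during training, and $K$ is chosen large after it. The symbols $\m E$ and $\m Q$ are used in every space that contains the input coordinates.

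For any matrix $\m S$ on such a space define
\begin{equation}
\m T_k=\m E^\top\m S(\m Q\m S)^k,\quad\m T(z)=\sum_k\m T_kz^k,\quad\Gamma(z)=\m E^\top(\m I-z\m S)^{-1},\quad\m F(z)=\Gamma(z)\m E .
\end{equation}
For the network, $\m T_k=(\m C\m A^k\ \ \m G_k)$. Multiplying $\Gamma-\m E^\top=z\m E^\top\m S(\m I-z\m S)^{-1}$ from the right by $\m I-z\m Q\m S=(\m I-z\m S)+z\m E\m E^\top\m S$ gives $z\m F\m E^\top\m S$. For small $|z|$ we therefore have
\begin{equation}
z\m F\m T=\Gamma-\m E^\top,\qquad\m F=(\m I-z\m T\m E)^{-1}.
\label{eq:renewal}
\end{equation}

\subsection*{Spectral properties of the random network}

\begin{lemma}\label{lem:network}
For any $\alpha>0$ and large $N$, with probability at least $1-N^{-\alpha}$ the following hold for all real $\lambda$ with $|\lambda-N\gamma|\le\gamma N^{1/4}$.
\begin{itemize}
\item[(i)] $\m L$ has an eigenvector orthogonal to $\one_N$ with eigenvalue within $\gamma/8$ of $\lambda$.
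\item[(ii)] Every complex vector $\m u\perp\one_N$ satisfies $\norm{\m u}_\infty\lesssim N^{-1/4}\gamma^{-1}\norm{(\m L-\lambda-i\gamma)\m u}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\m L+\gamma\one_N\one_N^\top=N\gamma-\gamma\sigma\sqrt{N-1}\,\m H$. The symmetric matrix $\m H$ has zero row sums. Its entries above the diagonal are independent, centered, of variance $1/(N-1)$ and of size $\Oh(N^{-1/2})$. Let $\mu_N(z)=\mathrm{Tr}(\m H-z)^{-1}/(N-1)$.

We use the following special case of the local law of Huang and Landon (Ref.~\cite{hl}, Secs.~2.3 and 3.1 of the arXiv version). On the domain $|\mathrm{Re}\,z|\le1$, $N^{-3/4}\le\mathrm{Im}\,z\le1$ there are a deterministic function $\mu$ and a constant $c_*>0$ with $c_*\le\mathrm{Im}\,\mu\le1$ such that, for any $\alpha$ and large $N$, with probability at least $1-N^{-\alpha}$,
\begin{equation}
|\mu_N(z)-\mu(z)|+\max_j\Big|(\m H-z)^{-1}_{jj}-\frac1{u_j-z-\mu(z)}\Big|\lesssim N^{-1/16}.
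\end{equation}
Here the $u_j$ are real random variables. The estimate holds simultaneously for all $z$ in the domain, by a union bound over a fine grid and Lipschitz continuity of the resolvent. In particular, $c_*/2\le\mathrm{Im}\,\mu_N\le2$ and the diagonal resolvent entries are $\Oh(1)$.

For (i), put $x=(N\gamma-\lambda)/(\gamma\sigma\sqrt{N-1})$, $\eta_1=1/(8\sigma\sqrt{N-1})$ and $\eta_2=N^{-3/4}$. Suppose that $\m H$ restricted to $\one_N^\perp$ has no eigenvalue within $\eta_1$ of $x$. Comparing the contributions of each eigenvalue, and treating that of $\one_N$ separately, gives
\[
\mathrm{Im}\,\mu_N(x+i\eta_2)\le\frac{2\eta_2}{\eta_1}\mathrm{Im}\,\mu_N(x+i\eta_1)+\frac1{(N-1)\eta_2}\lesssim N^{-1/4},
\]
which is a contradiction.

For (ii), let $\m R=(\m L+\gamma\one_N\one_N^\top-\lambda-i\gamma)^{-1}$. Its $j$-th row has squared norm $\mathrm{Im}\,\m R_{jj}/\gamma\lesssim\gamma^{-2}N^{-1/2}$. Now apply the Cauchy--Schwarz inequality to $\m u=\m R(\m L-\lambda-i\gamma)\m u$.
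\end{proof}

The rest of the proof of Theorem~\ref{thm:main} is deterministic and assumes (i) and (ii).

\subsection*{A Hamiltonian for the target}

We first realize $\Phi$ by a symmetric unitary matrix, as in the classical theory of reciprocal networks \cite{willems}. Let $\m U=\sum_\theta e^{-i\theta}\m P_\theta$ be the spectral decomposition, with $\theta\in[0,2\pi)$. By Eq.~\eqref{eq:renewal},
\begin{equation}
(\m I-z\Phi(z))^{-1}=\sum_\theta\frac{\m E^\top\m P_\theta\m E}{1-ze^{-i\theta}} .
\label{eq:measure}
\end{equation}
The left side is symmetric. Each positive semidefinite matrix $\m E^\top\m P_\theta\m E$ is therefore symmetric, and hence real. These matrices sum to $\m I$ and their ranks sum to at most $d$.

Split them into a total of $d$ terms $\m u_j\m u_j^\top$ with real, possibly zero, vectors $\m u_j$ and associated phases $\theta_j$. The matrix with rows $\m u_j^\top$ is an isometry, so it equals $\m O\m E$ for a real orthogonal $\m O$. Put $\Theta=\m O^\top\diag(\theta_j)\m O$. Then $e^{-i\Theta}$ gives the same right side in Eq.~\eqref{eq:measure} as $\m U$, and so it realizes $\Phi$.

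The input oscillators are not coupled to each other, so we want a generator whose input block vanishes. Define the real symmetric $2d\times2d$ matrix
\begin{equation}
\m X=\begin{pmatrix}0&\sqrt{\Theta(2\pi-\Theta)}\\\sqrt{\Theta(2\pi-\Theta)}&2\Theta-2\pi\end{pmatrix},
\end{equation}
with the inputs in the first summand. In an eigenbasis of $\Theta$ it splits into $2\times2$ blocks with eigenvalues $\theta_j$ and $\theta_j-2\pi$. Thus $\norm{\m X}\le2\pi$, and $e^{-i\m X}=e^{-i\Theta}\oplus e^{-i\Theta}$ realizes $\Phi$.

Reorder the coordinates so that the inputs come last, and apply a real orthogonal change of the other $n'=2d-M$ coordinates. We may then write
\begin{equation}
\m X=\begin{pmatrix}\diag(\chi_1,\dots,\chi_{n'})&\m b\\\m b^\top&0\end{pmatrix},\qquad\chi_1\le\dots\le\chi_{n'} .
\end{equation}
Let $\m b_k^\top$ be the rows of $\m b$. Its entries satisfy $\sum_{k,l}|b_{kl}|\le\sqrt{n'M}\cdot2\pi\sqrt M\le9d^{3/2}$.

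\subsection*{Training}

\subsubsection*{Interaction time and spectral windows}

Put $W_0=\gamma N^{1/4}/(K_0d^{3/2})$ with $K_0\ge50$. Then $W_0/\nu^2\le N^{-3/4}$. Let $\Delta t$ be the smallest multiple of $2\pi/\omega_0$ that is at least $2\nu/W_0$. Since $\omega_0\nu\ge\gamma\sqrt{N/2}\ge\pi W_0$, we have $\Delta t\le4\nu/W_0$, as the theorem requires.

Let $\nu_1$ be the smallest multiple of $2\pi/\Delta t$ that is at least $\nu$, and define
\begin{equation}
c=\frac{\nu_1^2-\omega_0^2}N,\qquad W=\frac{2\nu_1}{\Delta t},\qquad\eta=\frac{12d\gamma}W .
\end{equation}
From $0\le\nu_1-\nu\le\pi W_0/\nu$ we obtain, for large $N$,
\begin{equation}
\frac{W_0}2\le W\le2W_0,\quad0\le N(c-\gamma)\le7W_0,\quad c\le\frac{9\gamma}8,\quad N^{-1/4}\le\eta\le24K_0d^{5/2}N^{-1/4}.
\end{equation}
For large $K$, the assumption $N\ge Kd^{18}$ ensures $41d^2\eta\le1/4$.

Let $\mathcal A\subset[-2\pi,2\pi]$ consist of $0$, the $\chi_k$ and the eigenvalues of $\m X$. It has at most $4d$ points. There is an $s\in[0,41d^2\eta]$ such that
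\begin{equation}
\dist\big((1+s)a,(1+s)a'\big)\ge5\eta\qquad\text{for all }a,a'\in\mathcal A\text{ with }|a-a'|\ge2 .
\label{eq:separation}
\end{equation}
To see this, fix a pair. As $s$ varies, $(1+s)(a-a')$ sweeps an interval of length at most $\pi$ with speed at least $2$. The pair therefore excludes a set of $s$ of measure at most $5\eta$. There are at most $8d^2$ pairs, so some $s$ remains.

The windows will be centered at
\begin{equation}
\lambda_k=cN+(1+s)W\chi_k+4k\gamma,\qquad k=1,\dots,n' .
\end{equation}
These points are at least $4\gamma$ apart. They satisfy $|\lambda_k-N\gamma|\le23W_0+8d\gamma\le\gamma N^{1/4}$. By (i) we can choose real unit eigenvectors $\m v_k\perp\one_N$ of $\m L$ with eigenvalues within $\gamma/8$ of $\lambda_k$.

\subsubsection*{Self-consistent couplings}

Let $\Pi$ be the projector on $\one_N^\perp$. For $\m r\in\mathbb R^N$ with $\norm{\m r}_\infty\le\gamma/8$, let $\m L_{\m r}=\Pi(\m L+\diag\m r)\Pi$, regarded as an operator on $\one_N^\perp$. Fix a smooth function $0\le f\le1$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $f_k(x)=f((x-\lambda_k)/\gamma)$ and
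\begin{equation}
\m y_k(\m r)=\frac{f_k(\m L_{\m r})\m v_k}{\norm{f_k(\m L_{\m r})\m v_k}},\qquad\m h(\m r)=-(1+s)W\sum_k\m y_k(\m r)\m b_k^\top .
\end{equation}
Since $\norm{(\m L_{\m r}-\lambda_k)\m v_k}\le\gamma/4$, Chebyshev's inequality gives $\norm{f_k(\m L_{\m r})\m v_k}^2\ge3/4$. The $\m y_k$ are orthonormal because the $f_k$ have disjoint supports.

We claim that $\m r\mapsto\m h(\m r)\one_M$ is a contraction. For a smooth compactly supported function $\phi(x)=\int\hat\phi(t)e^{itx}dt$, Duhamel's formula gives
\[
\norm{\phi(\m L_{\m r})-\phi(\m L_{\m r'})}\le\norm{\m r-\m r'}_\infty\int|t\hat\phi(t)|\,dt .
\]
The integral is $\Oh(1/\gamma)$ for $\phi=f_k$ and $\Oh(1)$ for $\phi(x)=(x-\lambda_k-i\gamma)f_k(x)$. Now write
\[
(\m L-\lambda_k-i\gamma)\m y_k=\frac{(\m L_{\m r}-\lambda_k-i\gamma)f_k(\m L_{\m r})\m v_k-(\m L_{\m r}-\m L)f_k(\m L_{\m r})\m v_k}{\norm{f_k(\m L_{\m r})\m v_k}} .
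\]
The numerator has norm $\Oh(\gamma)$ and Lipschitz constant $\Oh(1)$ in $\m r$. The denominator is bounded below and has Lipschitz constant $\Oh(1/\gamma)$. The quotient thus has norm $\Oh(\gamma)$ and Lipschitz constant $\Oh(1)$. Applying (ii) to $\m y_k(\m r)$ and to $\m y_k(\m r)-\m y_k(\m r')$ yields
\begin{equation}
\norm{\m y_k(\m r)}_\infty\lesssim N^{-1/4},\qquad\norm{\m y_k(\m r)-\m y_k(\m r')}_\infty\lesssim N^{-1/4}\gamma^{-1}\norm{\m r-\m r'}_\infty .
\end{equation}
Using the bounds on $W$ and $\sum|b_{kl}|$, we find
\begin{equation}
\max_j\sum_l|h_{jl}(\m r)|\lesssim\frac\gamma{K_0},\qquad\norm{(\m h(\m r)-\m h(\m r'))\one_M}_\infty\lesssim\frac{\norm{\m r-\m r'}_\infty}{K_0},
\end{equation}
with constants independent of $K_0$. Fix $K_0$ so that the first quantity is at most $\gamma/8$ and the second at most $\norm{\m r-\m r'}_\infty/2$.

The map now sends the ball $\norm{\m r}_\infty\le\gamma/8$ into itself and contracts it. Iterating from $\m r=0$ converges to a point with $\m r=\m h(\m r)\one_M$. The trained couplings are
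\begin{equation}
\m g=c\,\one_N\one_M^\top+\m h(\m r).
\label{eq:couplings}
\end{equation}
Their entries lie in $[7\gamma/8,5\gamma/4]$. They satisfy $\m g\one_M=cM\one_N+\m r$ and $\m g^\top\one_N=cN\one_M$.

\subsection*{Normal modes of the trained network}

Let $\mathcal L'=\mathcal L+c\one\one^\top$, where $\one$ has $N+M$ entries. It differs from $\mathcal L$ only in the eigenvalue of the center of mass mode $\one$. By Eq.~\eqref{eq:couplings},
\begin{equation}
\mathcal L'-cN=\begin{pmatrix}\m L+\diag\m r+c\one_N\one_N^\top-cN+cM&-\m h\\-\m h^\top&c\one_M\one_M^\top\end{pmatrix}.
\label{eq:blocks}
\end{equation}
Let $\mathcal W_k$ be the spectral subspace of $\m L_{\m r}$ for $[\lambda_k-\gamma,\lambda_k+\gamma]$. Put $\mathcal W=\bigoplus_k\mathcal W_k$ and $\mathcal H=\mathcal W\oplus\mathbb R\one_N\oplus\mathbb R^M$.

The columns of $\m h$ lie in $\mathcal W$, and hence so does $\m r$. The upper left block in Eq.~\eqref{eq:blocks} maps $\mathcal W$ into $\mathcal W\oplus\mathbb R\one_N$, and it maps $\one_N$ to $\m r+cM\one_N$. Therefore $\mathcal H$ is invariant under $\mathcal L'$. It contains $\one$, so it is also invariant under $\mathcal L$. Its orthogonal complement lies inside the reservoir and never interacts with the inputs. From now on we work in $\mathcal H$.

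Let $\m J:\mathbb R^{2d}\to\mathcal H$ be the isometry that fixes the inputs and sends the $k$-th remaining basis vector to $\m y_k$. Let $\hat{\m X}=(\mathcal L'-cN)/W$ on $\mathcal H$. We compare it with the operator that acts as $(1+s)\m J\m X\m J^\top$ on the range of $\m J$, as $(1+s)\chi_k$ on the rest of $\mathcal W_k$, and as $0$ on $\one_N$. After multiplication by $W$, the difference has three parts:
\begin{itemize}
\item the deviation of $\m L_{\m r}-cN$ from $(1+s)W\chi_k$ on each $\mathcal W_k$, of norm at most $(1+4n')\gamma\le8d\gamma$;
\item the block diagonal term formed by $cM$ and $c\one_M\one_M^\top$, of norm $cM$;
\item the coupling of $\one_N$ to $\mathcal W$, of norm $\norm{\m r}/\sqrt N\le\gamma/8$.
\end{itemize}
Their norms sum to at most $12d\gamma=W\eta$. Consequently
\begin{equation}
\norm{\hat{\m X}\m J-\m J\m X}\le\eta+2\pi s,
\label{eq:intertwine}
\end{equation}
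and every eigenvalue of $\hat{\m X}$ lies within $\eta$ of $(1+s)\mathcal A$.

Consider a normal mode in $\mathcal H$ other than the center of mass, with $\hat{\m X}$-eigenvalue $x$, so that $|x|\le9$. Its frequency is $\sqrt{\nu_1^2+Wx}$. Since $\nu_1\Delta t\in2\pi\mathbb Z$, one interaction acts on its dressed quadratures by
\begin{equation}
\m R(\theta,\zeta)=\m Z_\zeta\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\m Z_\zeta^{-1},\qquad\m Z_\zeta=\diag(e^{-\zeta},e^\zeta),
\end{equation}
where
\begin{equation}
\theta(x)=\Big(\sqrt{\nu_1^2+Wx}-\nu_1\Big)\Delta t,\qquad\zeta(x)=\frac14\ln\frac{\nu_1^2+Wx}{\nu^2}.
\end{equation}
We have $\theta(0)=0$ and $\theta'(x)=(1+Wx/\nu_1^2)^{-1/2}$. On $|x|\le9$, the four quantities $\theta(x)-x$, $\theta'(x)-1$, $\zeta(x)$ and $\zeta'(x)$ are thus all $\Oh(N^{-3/4})$.

Take two such modes, with eigenvalues $x$ and $x'$ within $\eta$ of $(1+s)a$ and $(1+s)a'$. If $|a-a'|<2$, then $|\theta(x)-\theta(x')|\le\pi$, and so $\dist(\theta(x),\theta(x'))\ge|x-x'|/2$. Otherwise Eq.~\eqref{eq:separation} gives $\dist(\theta(x),\theta(x'))\ge3\eta-\Oh(N^{-3/4})\ge N^{-1/4}$. In both cases
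\begin{equation}
|\zeta(x)-\zeta(x')|\le\kappa'\dist(\theta(x),\theta(x')),\qquad\kappa'=\Oh(N^{-1/2}).
\end{equation}
The function $\zeta_\theta=\min_x[\zeta(x)+\kappa'\dist(\theta,\theta(x))]$, with the minimum taken over these modes, extends this dependence to the whole circle. The center of mass has phase $\omega_0\Delta t\in2\pi\mathbb Z$, and $\m R(0,\zeta)=\m I$ for every $\zeta$. We conclude that on $\mathcal H\otimes\mathbb R^2$, exactly,
\begin{equation}
\m S=\sum_\theta\m P_\theta\otimes\m R(\theta,\zeta_\theta),\qquad|\zeta_\theta|\le\kappa,\quad|\zeta_\theta-\zeta_{\theta'}|\le\kappa\dist(\theta,\theta'),
\label{eq:form}
\end{equation}
with $\kappa=\Oh(N^{-1/2})$. Here $\m P_\theta$ now denotes the real orthogonal projector on the modes of phase $\theta$.

\subsection*{Stability}

Let $\m S_0$ be obtained from Eq.~\eqref{eq:form} by setting every $\zeta_\theta$ to zero. It is orthogonal and represents the unitary matrix $\m U_0=\sum_\theta e^{-i\theta}\m P_\theta$. Quantities built from it carry the subscript $0$.

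\begin{lemma}\label{lem:stable}
If $\m S$ has the form \eqref{eq:form} and $\kappa$ is below an absolute constant, then every vector $\m x$ satisfies
\[
\sum_{k\ge0}\norm{(\m T_k-\m T_{0,k})\m x}^2\lesssim\kappa^2\norm{\m x}^2 .
\]
\end{lemma}

\begin{proof}
Write $\m R(\theta,0)=\sum_\pm e^{\mp i\theta}\pi_\pm$, where $\pi_\pm$ projects on $(1,\mp i)^\top$, and abbreviate $\m Z(\theta)=\m Z_{\zeta_\theta}$. For $z=|z|e^{i\varphi}$ with $|z|<1$,
\[
(\m I-z\m S)^{-1}=\sum_\theta\m P_\theta\otimes\sum_\pm\frac{\m Z(\theta)\pi_\pm\m Z(\theta)^{-1}}{1-ze^{\mp i\theta}},\qquad|1-ze^{\mp i\theta}|\ge\frac{\dist(\theta,\pm\varphi)}\pi .
\]
By the Lipschitz condition, replacing one or both occurrences of $\m Z(\theta)$ by $\m Z(\pm\varphi)$ changes each block by $\Oh(\kappa)$. It therefore changes the whole operator by $\Oh(\kappa)$, uniformly in $z$. Define
\[
\m V=\sum_\pm\m Z(\pm\varphi)\pi_\pm,\qquad\m V'=\sum_\pm\pi_\pm\m Z(\pm\varphi)^{-1},\qquad\mathcal Z=\sum_\theta\m P_\theta\otimes\m Z(\theta),
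\]
where $\m V$ and $\m V'$ act on each input oscillator. All three are $\m I+\Oh(\kappa)$, and the two replacements give
\[
\Gamma=\m V\Gamma_0\mathcal Z^{-1}+\Oh(\kappa),\qquad\m F=\m V\m F_0\m V'+\Oh(\kappa).
\]
Since $\m S_0$ is unitary and $\mathrm{Re}\,(1-u)^{-1}\ge1/2$ for $|u|<1$, we have $\m F_0+\m F_0^\dagger\ge\m I$. Hence $\norm{\m F_0^{-1}}\le2$ and $\m F=\m V\m F_0(\m I+\Oh(\kappa))$. So $\m F$ is invertible throughout the open unit disk, with $\m F^{-1}=(\m I+\Oh(\kappa))\m F_0^{-1}\m V^{-1}$.

By Eq.~\eqref{eq:renewal}, $z\m T=\m F^{-1}(\Gamma-\m E^\top)$ is then analytic in the disk. Inserting the estimates above and $\m F_0^{-1}\Gamma_0=z\m T_0+\m F_0^{-1}\m E^\top$, we get
\[
z\m T=(\m I+\Oh(\kappa))\,z\m T_0\,\mathcal Z^{-1}+\Oh(\kappa).
\]
Orthogonality of $\m S_0$ implies $\sum_k\norm{\m T_{0,k}\m y}^2\le\norm{\m y}^2$ for all $\m y$. Apply this to $\m y=\mathcal Z^{-1}\m x$ and $\m y=(\mathcal Z^{-1}-\m I)\m x$. It follows that $z(\m T-\m T_0)\m x$ has root mean square $\Oh(\kappa)\norm{\m x}$ on every circle $|z|=\text{const}<1$. Parseval's identity and the limit $|z|\to1$ complete the proof.
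\end{proof}

In particular $\m T_k\to0$. Its entries obey a linear recurrence, so the decay is exponential, and this covers $\m C\m A^k$. Since $\m R(\theta,\zeta)^\top=\m R(-\theta,-\zeta)$, the lemma also applies to $\m S^\top$, which gives the decay of $\m A^k\m B$. Finally,
\[
(\m Q\m S)^k=\m S^k-\sum_{j<k}\m S^{k-1-j}\m E\m T_j .
\]
The powers of $\m S$ are bounded because $H$ is positive definite, so $\m A^k$ is bounded. This proves the last sentence of Theorem~\ref{thm:main}.

\subsection*{Approximation error}

It remains to compare $\m U_0$ with the target. Let $\Delta=\m U_0\m J-\m Je^{-i\m X}$. The matrices $\m U_0$ and $e^{-i\theta(\hat{\m X})}$ differ only on the center of mass mode, whose projection on the range of $\m J$ has norm $\sqrt{M/(N+M)}$. Duhamel's formula and Eq.~\eqref{eq:intertwine} therefore give
\begin{equation}
\norm\Delta\le2\sqrt{M/N}+\Oh(N^{-3/4})+\eta+2\pi s\lesssim d^{9/2}N^{-1/4}.
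\end{equation}

Put $\m w_k=(\m Qe^{-i\m X})^k\m E$. Conservation of the norm gives $\norm{\m w_k}_F=t_k$. Put also $\m e_k=(\m Q\m U_0)^k\m E-\m J\m w_k$, so that $\m e_0=0$. Since $\m Q\m J=\m J\m Q$ and $\m E^\top\m J=\m E^\top$,
\begin{equation}
\m G_{0,k}-\Phi_k=\m E^\top(\m U_0\m e_k+\Delta\m w_k),\qquad\m e_{k+1}=\m Q(\m U_0\m e_k+\Delta\m w_k).
\end{equation}
Hence $\norm{\m G_{0,k}-\Phi_k}_F^2+\norm{\m e_{k+1}}_F^2\le(\norm{\m e_k}_F+\norm\Delta t_k)^2$. It follows that
\[
\rho_k=\Big(\norm{\m e_k}_F^2+\sum_{j<k}\norm{\m G_{0,j}-\Phi_j}_F^2\Big)^{1/2}
\]
satisfies $\rho_0=0$ and $\rho_{k+1}\le\rho_k+\norm\Delta t_k$. Summing over $k$,
\begin{equation}
\Big(\sum_k\norm{\m G_{0,k}-\Phi_k}_F^2\Big)^{1/2}\le\Lambda\norm\Delta .
\label{eq:passive}
\end{equation}
Lemma~\ref{lem:stable}, applied to the $2M$ input basis vectors, now gives $\varepsilon\le\Lambda\norm\Delta+\Oh(\sqrt M\kappa)$. As $\Lambda\ge t_0=\sqrt{2M}$, this is the first bound in Eq.~\eqref{eq:main}.

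For the second bound, $\m T_{0,k+1}=\m T_{0,k}\m Q\m S_0$ implies
\[
\norm{\m T_{0,k}\m Q}_F^2=\norm{\m G_{0,k+1}}_F^2+\norm{\m T_{0,k+1}\m Q}_F^2 .
\]
Because $\m T_{0,k}\to0$, we get $\norm{\m T_{0,m-1}\m Q}_F^2=\sum_{k\ge m}\norm{\m G_{0,k}}_F^2$. By Eq.~\eqref{eq:passive} this is at most $(t_m+\Lambda\norm\Delta)^2$. Lemma~\ref{lem:stable} gives $\norm{\m T_{m-1}-\m T_{0,m-1}}\lesssim\kappa$, and this matrix has $2M$ rows. Thus $\norm{\m C\m A^{m-1}}_F\le t_m+\Lambda\norm\Delta+\Oh(\sqrt M\kappa)$, which completes the proof of Theorem~\ref{thm:main}.

\subsection*{Proofs of the limits}

\subsubsection*{Reciprocity}

Let $\Omega$ be the symmetric square root of the potential matrix. With positions listed before momenta,
\[
\m S=\begin{pmatrix}\cos\Omega\Delta t&\nu\Omega^{-1}\sin\Omega\Delta t\\-\nu^{-1}\Omega\sin\Omega\Delta t&\cos\Omega\Delta t\end{pmatrix}.
\]
If $\m Y$ exchanges positions and momenta, then $\m Y\m S^\top\m Y=\m S$. It follows that $\m G_k=\m E^\top\m S(\m Q\m S)^k\m E$ is fixed by the map $\m G\mapsto\m Y\m G^\top\m Y$. This map preserves the Frobenius norm and sends the real form of $\Phi_k$ to that of $\Phi_k^\top$. The triangle inequality gives $\norm{\Phi_k-\Phi_k^\top}_F\le2\norm{\m G_k-\Phi_k}_F$, which proves part (a) of Theorem~\ref{thm:limits}.

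\subsubsection*{Network size}

The block Hankel matrix with blocks $\m G_{i+j-1}=(\m C\m A^{i-1})(\m A^{j-1}\m B)$, $1\le i,j\le\tau$, has rank at most $2N$. For a perfect delay it is a permutation matrix of size $2M\tau$. By the Eckart--Young theorem, the squared Frobenius distance between the two is at least $2(M\tau-N)$. Each $\m G_k$ occurs at most $\tau$ times, so this squared distance is at most $\tau\varepsilon^2$. This proves (b).

\subsubsection*{Equal springs}

Label the input oscillator by $0$, let $\m n_j$ be the standard basis vectors, and put $\delta_j=g_j-\gamma$. Then
\[
\mathcal L=\gamma(N+1-\one\one^\top)+\Sigma,\qquad\Sigma=\sum_{j=1}^N\delta_j(\m n_0-\m n_j)(\m n_0-\m n_j)^\top .
\]
We first show that some unit eigenvector $\psi$ of $\mathcal L$ has $\psi_0^2>1/13$. If $\Sigma=0$, take the normalized projection of $\m n_0$ on $\one^\perp$.

Otherwise let $\psi$ be an eigenvector of $\Sigma$ whose eigenvalue $\lambda$ has $|\lambda|=\norm\Sigma$. It is orthogonal to $\one$, so it is also an eigenvector of $\mathcal L$. The norms of the columns of $\Sigma$ show that $\lambda^2\ge2\delta_j^2$ for each $j$ and that $\lambda^2\ge\sum_j\delta_j^2$. The eigenvalue equation gives $\psi_j=\psi_0\delta_j/(\delta_j-\lambda)$. Hence
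\[
\psi_0^{-2}=1+\sum_j\frac{\delta_j^2}{(\lambda-\delta_j)^2}\le1+(1-2^{-1/2})^{-2}<13 .
\]

Complete $\psi$ to an orthonormal basis of normal modes, with squared input components $w_j$ and phases $\theta_j$. Let $\theta_*$ be the phase of $\psi$. The position entry of $\m F_k=\m E^\top\m S^k\m E$ is $\sum_jw_j\cos k\theta_j$. The Fej\'er kernel $\mathcal F(\theta)=\sum_{|k|\le51}(1-|k|/52)e^{ik\theta}$ is nonnegative and has $\mathcal F(0)=52$. Therefore
\[
2\le\frac12\sum_jw_j\big[\mathcal F(\theta_j-\theta_*)+\mathcal F(\theta_j+\theta_*)\big]\le1+2\sum_{k=1}^{51}\norm{\m F_k}.
\]

Let $u=\sum_{k=0}^{50}\norm{\m G_k}$. If $u<1$, expanding $\m F=(\m I-z\sum_k\m G_kz^k)^{-1}$ gives $\sum_{k=1}^{51}\norm{\m F_k}\le u/(1-u)$. So $u\ge1/3$ in every case. For $\tau\ge51$ the target coefficients with $k\le50$ vanish, and the Cauchy--Schwarz inequality gives $\varepsilon\ge u/\sqrt{51}>1/22$. This proves (c).

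\section*{Data availability}

No data were generated or analyzed in this work.

\end{document}
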